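# The adjoint anticyclotomic Euler system without the Katz factor, and the main conjecture at Eisenstein primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be the adjoint representation of an ordinary newform, twisted by a self-dual Hecke character of an imaginary quadratic field. When the $p$-adic $L$-function of $V$ is nonzero, we show that the bottom class of the Alonso–Castella–Rivero Euler system is divisible by a square root of a Katz $p$-adic $L$-function. This gives the expected divisibility in the anticyclotomic main conjecture after inverting $p$, and the Bloch–Kato conjecture in rank zero, with no hypothesis on the residual representation. At Eisenstein primes of semistable forms we prove the full integral main conjecture, under explicit local conditions.

## 1. Introduction

This paper concerns the anticyclotomic Iwasawa theory of the adjoint of a modular form twisted by a Hecke character. Alonso, Castella and Rivero [ACR2] attached an Euler system to this representation, but their bounds contain a Katz $p$-adic $L$-function that is absent from the conjectures. We remove this factor and prove that the resulting bound is an equality in a family of cases.

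### 1.1. The set-up

Fix a non-CM newform $g\in S_l(N_g,\chi_g)$ with $l\ge2$, and an imaginary quadratic field $K$ with quadratic character $\varepsilon_K$. Let $\psi$ be a Hecke character of $K$ of conductor $\mathfrak c$ and infinity type $(1-k,0)$, with $k\geq 2$ even, whose theta series $\theta_\psi\in S_k(N_\psi)$ has trivial nebentypus. Fix an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$. Throughout we assume:

- **(h1)** $p\ge5$, $p\nmid h_KN_gN_\psi$, and $(p)=\mathfrak p\bar{\mathfrak p}$ splits in $K$, with $\mathfrak p$ induced by the embedding;
- **(h2)** $g$ is ordinary at $p$;
- **(h3)** $\gcd(N_g,N_\psi)$ is squarefree.

Let $E/\mathbb Q_p$ be a sufficiently large finite extension, with integers $\mathcal O$ and uniformizer $\varpi$. Let $\epsilon$ be the cyclotomic character. With the conventions of [ACR2], put
$$\nu=\psi^{-1}\epsilon^{1-k/2},\qquad V=\mathrm{ad}^0(V_g)(\nu),$$
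and let $T\subset V$ be the natural lattice.

Let $K_\infty/K$ be the anticyclotomic $\mathbb Z_p$-extension, $\Gamma$ its Galois group, $\Lambda=\mathcal O[[\Gamma]]$, and $\Lambda^{\rm ur}=\widehat{\mathcal O^{\rm ur}}[[\Gamma]]$. We write $\doteq$ for equality up to a unit of $\Lambda^{\rm ur}$, and $\sim$ for equality up to a unit of $\Lambda^{\rm ur}[1/p]$.

For $?\in\{\mathrm{bal},\mathrm{unb}\}$, let $X_?$ be the Pontryagin dual of the group $\mathrm{Sel}_?(K_\infty,V/T)$ of [ACR2, §2.3]. We abbreviate the two $p$-adic $L$-functions of [ACR2, Def. 5.5] to
$$L_p=L_p(\mathrm{ad}^0(g_K)\otimes\psi),\qquad \mathscr K=\mathscr L^{\rm Katz}_{\mathfrak p}(\psi)^{-,\iota}.$$
They interpolate the central values of anticyclotomic twists of $V$ and of $\nu$, respectively.

### 1.2. Euler systems and $p$-adic $L$-functions

Let $\kappa\in\mathrm{Sel}_{\rm bal}(K_\infty,T)$ be the bottom class of the Euler system of [ACR2]. Its image under a big logarithm $\mathfrak{Log}$ is a square root of $L_p\mathscr K$ [ACR2, Thm. B]. Our first result shows that the second factor comes from an imprimitivity of the class itself.

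**Theorem A.** *Suppose $L_p\ne0$. There are $\vartheta\in\Lambda$ and $\kappa^\flat\in\mathrm{Sel}_{\rm bal}(K_\infty,T)[1/p]$ such that*
$$\vartheta^2\sim\mathscr K,\qquad \kappa=\vartheta\kappa^\flat,\qquad \mathfrak{Log}(\mathrm{res}_{\bar{\mathfrak p}}\kappa^\flat)^2\sim L_p .$$
*Moreover $\mathrm{Sel}_{\rm bal}(K_\infty,T)$ and $X_{\rm bal}$ have rank one, and in $\Lambda[1/p]$*
$$\mathrm{Char}(X_{\rm bal,tors})\supset\mathrm{Char}\bigl(\mathrm{Sel}_{\rm bal}(K_\infty,T)[1/p]/(\kappa^\flat)\bigr)^2 .$$

In particular, if also $L(\theta_\psi,k/2)=0$, then $\kappa$ maps to zero in $H^1(K,V)$.

### 1.3. Applications

**Theorem B.** *If $k\ge2l$, the Bloch–Kato Selmer group satisfies*
$$L(V,0)\ne0\quad\Longrightarrow\quad\mathrm{Sel}(K,V)=0 .$$

**Theorem C.** *If $L_p\neq0$, then $X_{\rm unb}$ is $\Lambda$-torsion and $\mathrm{Char}(X_{\rm unb})\supset(L_p)$ in $\Lambda^{\rm ur}[1/p]$.*

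Theorem C of [ACR2] assumes in addition that $L(\theta_\psi,k/2)\ne0$, and Theorem D there has $L_p\mathscr K$ in place of $L_p$. Both also require that $g$ be non-Eisenstein mod $p$, and impose a big image condition that fails whenever $\psi^2$ is unramified. Dropping these conditions allows us to prove an equality.

**Theorem D.** *Assume that:*

- *(a) $N_g$ is squarefree and prime to $N_\psi$, its prime factors split in $K$, and $\chi_g=1$;*
- *(b) the residual representation of $g$ is reducible;*
- *(c) $\theta_\psi$ has root number $+1$;*
- *(d) $(p-1)\nmid2(l-1)$, and $p\nmid\ell-\varepsilon_K(\ell)$ for all primes $\ell\mid N_\psi$.*

*Then $L_p$ lies in $\Lambda^{\rm ur}$ and is nonzero modulo $\varpi$, the module $X_{\rm unb}$ is torsion, and*
$$\mathrm{Char}(X_{\rm unb})\Lambda^{\rm ur}=(L_p).$$
*The divisibility in Theorem A is then also an equality.*

This applies, for suitable $\psi$, to $\Delta$ with $p=691$, and to $X_0(11)$ with $p=5$ and $K=\mathbb Q(\sqrt{-19})$. Outside the cases of Theorem D, we prove neither the reverse divisibility nor the nonvanishing of $L_p$.

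A similar extra factor occurs for the cyclotomic symmetric square [LZ1], [KRV]. We deform $V_g\otimes V_{g^*}$ to an irreducible tensor product, bound its Selmer group, and pass to the limit. Rubin's theorem then cancels $\mathscr K$. Specialization to the diagonal was studied in the cyclotomic setting by Palvannan [Pa].

The deformed representations are residually reducible, so we give a complete Euler system argument for them, independent of the work of Jetchev–Nekovář–Skinner used in [ACR2]. It uses patched cohomology, due to Sweeting [Sw] (see also [LZ2]), and lowers Selmer ranks in the manner of Mazur–Rubin. Auxiliary tame primes and generic Bockstein maps are used by Xu [Xu], who attributes the method to work of OpenAI and of Fan–Wan. The step from Theorem C to Theorem D follows the strategy of Greenberg–Vatsal [GV]; compare [CGLS].

### 1.4. Outline of the paper

Sections 2 and 3 collect the algebraic and analytic preliminaries. Section 4 contains the Euler system argument. Theorems A, B and C are proved in §5, and Theorem D in §6.

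## 2. Galois representations and Selmer groups

### 2.1. Galois representations

Let $\tau$ be complex conjugation, $\omega=\epsilon\bmod p$, and $N=N_gN_\psi$. Since $\theta_\psi$ has trivial nebentypus, $\nu\nu^\tau=\epsilon$ and $\nu$ is ramified at every prime above $N_\psi$. On inertia at $\mathfrak p$, the character $\nu^{1-\tau}$ reduces to $\omega^{k-1}\ne1$.

Put $h_l=g^*=g\otimes\chi_g^{-1}$. The Hida family through $h_l$ is étale over weight space at that point. For $m=l+2(p-1)p^a$ with $a\gg0$, it gives ordinary newforms $h_m\in S_m(N_g,\chi_g^{-1})$ with coefficients in $\mathcal O$. These are non-CM, because only finitely many CM fields occur at level $N_g$ and $h_l$ is non-CM. The letter $m$ denotes $l$ or one of these weights. Put
$$W_m=V_g\otimes V_{h_m}\bigl(1-\tfrac{l+m}2\bigr),\qquad W^0=\mathrm{ad}^0(V_g),\qquad\text{so that } W_l=W^0\oplus E .$$

These representations are orthogonal. If $W=W^0$, or $W=W_m$ with $m\neq l$, then $G_K$ has Zariski dense image in $\mathrm{SO}(W)$. This follows from [Ri] and Goursat's lemma, since the adjoints of $V_g$ and $V_{h_m}$ have different Hodge–Tate weights. Let $T_W\subset W(\nu)$ be the lattice obtained from the natural lattices of $g$ and $h_m$.

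**Lemma 2.1.** *Let $W$ be $E$, $W^0$ or $W_m$.*

1. *For $v\nmid p$, Frobenius has no eigenvalue $1$ on $W(\nu)^{I_v}$ or on $H^1(I_v,W(\nu))$.*
2. *For $v\mid p$ and any character $\xi$ of $\Gamma$, no constituent of $W(\nu\xi^{-1})|_{G_{K_v}}$ is $1$ or $\epsilon$.*
3. *$H^0(K,T_W/\varpi)=0$.*
4. *All finite local root numbers of $\mathrm{Ind}_K^{\mathbb Q}W_m(\nu)$ are $+1$.*

*Proof.* The local Weil–Deligne representations of $W(\nu)$ are pure of weight $-1$, which gives (1).

In (2) all constituents are characters. If one is de Rham, then $\xi$ is de Rham at both primes above $p$, so it comes from a Hecke character of weight $0$. The constituent then has weight $-1$, whereas $1$ and $\epsilon$ have even weight.

For (3), a one-dimensional constituent $\phi$ of $\mathrm{ad}\,\bar\rho_g|_{G_K}$ either extends to $G_{\mathbb Q}$, or satisfies $\phi^{1+\tau}=1$, or satisfies $\phi^2=1$. Each case excludes $\phi^{1+\tau}=\omega^{-1}$, because $\omega|_{G_{\mathbb Q_p}}$ is not a square and has order greater than $2$.

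For (4), by [Pr] the sign at $\ell$ can be $-1$ only if all three forms are discrete series at $\ell$. Then $\theta_\psi$ is supercuspidal, so $\ell^2\mid N_\psi$, and (h3) forces $g$ and $h_m$ to be special. On the quaternion algebra we obtain two characters and an irreducible representation of dimension greater than one. These admit no invariant trilinear form, so the sign is $+1$. ∎

### 2.2. Selmer groups

Put $\mathbf T=T_W\otimes\Lambda$, where $G_K$ acts on $\Lambda$ by the inverse of the tautological character. Define $\boldsymbol\nu$ in the same way. Then $\mathbf T^\tau\simeq\mathbf T^\vee(1)$.

For $W\neq E$, let $W^+$ be the isotropic line at $p$ given by the ordinary filtrations. We use three pairs of local conditions $(\mathscr F_{\mathfrak p},\mathscr F_{\bar{\mathfrak p}})$, given by the subspaces
$$\mathrm{bal}:\ ((W^+)^\perp,\,W^+),\qquad \mathrm{unb}:\ (W,\,0),\qquad -:\ ((W^+)^\perp,\,0).$$
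Let $C_?$ be the corresponding Selmer complex [Ne], with unramified conditions at $v\mid N$, and let $H^i_?$ be its cohomology.

Let $x\ne(\varpi)$ be a height one prime of $\Lambda$, and put $B=\Lambda_x$. By Lemma 2.1, Tate's Euler characteristic formulas and [Ne, §§6.3, 7.6], the following hold over $B$.

- **(S1)** At $v\mid p$, the cohomology of each piece of the filtration is concentrated in degree $1$, where it is free of the same rank as the piece.
- **(S2)** $C_{\rm bal}$ and $C_{\rm unb}$ are represented by square matrices in degrees $1,2$, compatibly with base change.
- **(S3)** Each of these two complexes is isomorphic to its dual $\mathrm{Hom}(C_?,B)[-3]$, compatibly with local duality.

Lemma 2.1 also kills the local terms in the comparison with classical Selmer groups. Thus for $W=W^0$,
$$H^1_{?,x}=\mathrm{Sel}_?(K_\infty,T)_x,\qquad H^2_{?,x}\simeq X_{?,x}.$$
Here $\Lambda$ acts on $X_?$ so that specialization at $\xi$ corresponds to $V\otimes\xi^{-1}$, as it does for $L_p$.

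Put $M=H^1(K_{\bar{\mathfrak p}},\mathscr F^{\rm bal}_{\bar{\mathfrak p}})\simeq B$, and let $\mathrm{res}:H^1_{\rm bal}\to M$ be localization.

**Lemma 2.2.** *Let $B$ be a discrete valuation ring over which* (S1)–(S3) *hold. If $H^1_{\rm bal}=Bz$ and $\mathrm{res}(z)\ne0$, then*
$$\mathrm{length}\,H^2_{\rm unb}=\mathrm{length}\,(H^2_{\rm bal})_{\rm tors}+2\,\mathrm{ord}\,\mathrm{res}(z).$$

*Proof.* Put $e=\mathrm{ord}\,\mathrm{res}(z)$ and $M'=H^1(K_{\mathfrak p},\mathbf T/\mathscr F^{\rm bal}_{\mathfrak p})\simeq\mathrm{Hom}(M,B)$. There are exact sequences
$$0\to H^1_-\to H^1_{\rm bal}\to M\to H^2_-\to H^2_{\rm bal}\to0,\qquad M'\to H^2_-\to H^2_{\rm unb}\to0 .$$
By the first, the torsion of $H^2_-$ has length $e+\mathrm{length}(H^2_{\rm bal})_{\rm tors}$, and its free quotient is $\mathrm{Hom}(H^1_{\rm bal},B)$. By (S3), the map from $M'$ to this quotient is the transpose of $\mathrm{res}$. It is therefore injective with cokernel of length $e$. The second sequence gives the formula. ∎

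## 3. The $p$-adic $L$-functions

### 3.1. Katz $p$-adic $L$-functions

Let $\mathscr K_j$ and $\mathscr K^-$ be the restrictions of Katz's function [ACR2, Thm. 4.5] that interpolate $L(\nu\xi^{-1},j)$ and $L_{\mathfrak c}((\nu\xi^{-1})^{1-\tau},1)$. Thus $\mathscr K_0=\mathscr K$ and $\mathscr K^-\neq0$. The functional equation gives $\mathscr K_j\doteq\mathscr K_{-j}$.

Let $\mathbf U$ be a free $\Lambda$-representation unramified outside $p\mathfrak n$, with no residual constituent equal to $1$ or $\omega$. Consider its Selmer complex with no condition at $\mathfrak{pn}$ and the zero condition at $\bar{\mathfrak p}$. This is represented by a square matrix over $\Lambda$, whose determinant we call $D^{\mathfrak n}(\mathbf U)$.

**Theorem 3.1** (Rubin). *We have $D^{\mathfrak c}(\boldsymbol\nu(j))\doteq\mathscr K_{j}$ and $D^{\mathfrak c}(\boldsymbol\nu^{1-\tau})\doteq\mathscr K^-$.*

Over the $\mathbb Z_p^2$-extension this is the two-variable main conjecture [Ru], [dS, Ch. III], with the Euler factors at $\mathfrak c$ removed. Characters of order divisible by $p$ are covered by [JLK]. Determinants commute with restriction to an anticyclotomic line.

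Consider the condition
$$p\nmid\ell-\varepsilon_K(\ell)\quad\text{for all primes }\ell\mid N_\psi.\tag{$*$}$$
It implies that $\nu\bmod\varpi$ is ramified at every $v\mid\mathfrak c$. Indeed, $\nu|_{I_v}$ takes the value $-1$ if $v$ ramifies in $K/\mathbb Q$, and has order prime to $p$ otherwise.

**Theorem 3.2** ([Gr], [Hs2, Thms. A and B]). *Suppose $\theta_\psi$ has root number $+1$. Then $\mathscr K\ne0$. If also $(*)$ holds, then $\varpi\nmid\mathscr K$, and $\varpi\nmid\mathscr K_j$ whenever $(p-1)\nmid2j$.*

**Corollary 3.3.** *If $L_p\ne0$, then $\mathscr K\ne0$.*

*Proof.* After moving $\psi$ in its anticyclotomic family, we may assume $k\ge2l$ and $L(V,0)\neq0$. The root number of $V\oplus E(\nu)$ is $+1$ by Lemma 2.1(4), and so is that of $V$. Hence Theorem 3.2 applies. ∎

### 3.2. Triple products

Let $\mathbf f$ be the CM Hida family through $\theta_\psi$. Since $p\nmid h_K$, its weight algebra and its coefficient ring are both identified with $\Lambda$. It is residually irreducible and $p$-distinguished. Let $H_\psi$ generate its congruence ideal, and put $\mathscr R=\mathscr K^-/H_\psi$.

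By (h3) and Lemma 2.1(4), Hsieh's theorem [Hs1, Thm. A] applies. It gives an integral three-variable square-root $p$-adic $L$-function dominated by $\mathbf f$, normalized using $H_\psi$. Let $\mathscr L_m\in\Lambda$ be its specialization at $(g,h_m)$. Then $\mathscr L_m\to\mathscr L_l$ as $m\to l$ $p$-adically.

Comparison of interpolation formulas, as in the proof of [ACR2, Thm. 4.9], gives
$$(\mathscr R\mathscr L_l)^2\doteq c\cdot L_p\mathscr K,\qquad c\in\mathbb Q^\times.\tag{3.1}$$
The constant is a product of powers of the numbers $\ell-\varepsilon_K(\ell)$ for $\ell\mid N_\psi$, coming from the Petersson norm, and of $\ell+1$ for primes where $g$ is supercuspidal.

That comparison does not use conditions (H1)–(H4) of [ACR2, Prop. 4.6], which serve to compute $H_\psi$. We avoid those conditions: (H1) requires $\mathfrak c$ to be a product of split primes, whereas every ramified prime divides $\mathfrak c$. The argument of Mazur–Tilouine [MT] gives the divisibility we need.

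**Proposition 3.4.** *We have $\mathscr R\in\Lambda^{\rm ur}[1/p]$. If $(*)$ holds, then $\mathscr R\in\Lambda^{\rm ur}$.*

*Proof.* Let $x$ be a height one prime of $\Lambda$, allowing $x=(\varpi)$ only under $(*)$. Let $\mathbb T$ be the ordinary cuspidal Hecke algebra of tame level $N_\psi$ and trivial tame character, localized at $\mathbf f\bmod x$. Let $I$ be the kernel of the map $\mathbb T\to\Lambda_x$ given by $\mathbf f$. Since $\mathrm{Fitt}(I)\subset\mathrm{Ann}(I)$,
$$\mathrm{ord}_xH_\psi\le\mathrm{length}\,I/I^2 .$$

At $\ell\mid N_\psi$, the representation $\mathrm{Ind}\,\boldsymbol\nu\bmod x$ has no inertia invariants, and specialization preserves Swan conductors. So every family through this point is new of level $N_\psi$ and has $U_\ell=0$. Hence $\mathbb T$ is reduced. By $p$-distinguishedness, it is generated by the traces of an ordinary representation, which we twist to have determinant $\epsilon$.

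Put $J=\Lambda_x/x^a$ with $a$ large. The $\Lambda$-derivations $\mathbb T\to J$ therefore inject into
$$H^1(\mathbb Q,\mathrm{ad}^0(\mathrm{Ind}\,\boldsymbol\nu)\otimes J)=H^1(\mathbb Q,J(\varepsilon_K))\oplus H^1(K,\boldsymbol\nu^{1-\tau}\otimes J),$$
and the resulting classes are unramified outside $pN_\psi$.

These deformations are ordinary of fixed weight. The first component is thus unramified at $p$. It vanishes, because the ring class groups of conductor a power of $N_\psi$ have bounded $p$-part, which is trivial under $(*)$. The second component is trivial at $\bar{\mathfrak p}$. Theorem 3.1 now gives $\mathrm{length}\,I/I^2\le\mathrm{ord}_x\mathscr K^-$. ∎

## 4. The Euler system

### 4.1. Diagonal cycles

Let $n$ range over squarefree products of split primes not dividing $pN$. Let $K[n]$ be the maximal $p$-extension in the ring class field of conductor $n$, and $G_n=\mathrm{Gal}(K[n]/K)=\prod_{q\mid n}G_q$. By Shapiro's lemma, we regard Iwasawa classes over $K[n]K_\infty$ as classes over $K$ with coefficients in $\mathbf T[G_n]=\mathbf T\otimes\mathcal O[G_n]$.

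**Theorem 4.1** ([ACR1, Thm. A, Props. 6.6 and 7.3, Thm. 7.4], building on [BSV]). *Let $W=W_m$. There are classes $\kappa_n\in H^1(K,\mathbf T[G_n])$, unramified outside $pNn$ and balanced at $p$, such that for $q=\mathfrak q\bar{\mathfrak q}$*
$$\mathrm{cor}(\kappa_{nq})=\det\bigl(1-q^{-1}\mathrm{Fr}_{\mathfrak q}\mid\mathbf T[G_n]\bigr)\,\kappa_n .$$
*There is an isomorphism $\mathrm{Log}:H^1(K_{\bar{\mathfrak p}},\mathscr F^{\rm bal}_{\bar{\mathfrak p}})[1/p]\to\Lambda[1/p]$ with $\mathrm{Log}(\mathrm{res}\,\kappa_1)\sim\mathscr L_m$.*

The torsion-freeness of $H^1$ used in this construction holds by Lemma 2.1(3). We put $\mathfrak{Log}=\mathscr R\cdot\mathrm{Log}$, which is the normalization by CM periods of [ACR2, Thm. 5.6].

For $W=W^0$ we take the projections of the classes for $W_l$. Then $\kappa_1=\kappa$, the element $\mathrm{res}\,\kappa_1$ is unchanged, and the norm relation has the extra factor $1-q^{-1}\boldsymbol\nu(\mathrm{Fr}_{\mathfrak q})$, with $\boldsymbol\nu$ including the twist by $G_n$.

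**Theorem 4.2.** *Let $W=W^0$, or $W=W_m$ with $m\ne l$. Suppose $\mathrm{res}\,\kappa_1$ is not torsion. Then for every height one prime $x\neq(\varpi)$ of $\Lambda$,*
$$\mathrm{length}\,H^2_{{\rm unb},x}\le2\,\mathrm{ord}_x(\mathrm{res}\,\kappa_1).$$

The proof occupies the rest of this section. We add tame variables until the balanced matrix has corank one at every height one prime. There Lemma 2.2 gives the divisibility, and we then set the new variables to zero. We enlarge $E$ whenever necessary.

### 4.2. Tame variables

Fix a nonprincipal ultrafilter on $\mathbb N$, along which all limits are taken. An *auxiliary prime* $\mathsf q$ is a sequence of split primes $q_j=\mathfrak q_j\bar{\mathfrak q}_j$ not dividing $pN$, with $q_j\equiv1\pmod{p^j}$. We write $v\mid\mathsf q$ for either of the sequences $(\mathfrak q_j)$, $(\bar{\mathfrak q}_j)$.

The group $\mathcal G=G_K^{\mathbb N}$ acts on $\mathbf T$ through the limit map $\mathcal G\to G_K$. Frobenius elements and tame inertia generators at the $\mathfrak q_j$ give elements $\sigma_{\mathsf q},\iota_{\mathsf q}\in\mathcal G$. The cyclic groups $G_{q_j}$ give a homomorphism $\eta_{\mathsf q}:\mathcal G\to\mathbb Z_p$ with $\eta_{\mathsf q}^\tau=-\eta_{\mathsf q}$. We normalize so that $\eta_{\mathsf q}(\iota_{\mathsf q})=1$ and $\eta_{\mathsf q}(\sigma_{\mathsf q})=0$.

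Let $Q$ be a finite ordered set of termwise distinct auxiliary primes. We always require each $\sigma_{\mathsf q}$ to be nontrivial in $\Gamma$, or under $\eta_{\mathsf q'}$ for an earlier $\mathsf q'$. Put
$$R_Q=\Lambda[[Y_{\mathsf q}:\mathsf q\in Q]],\qquad \mathbf T_Q=\mathbf T\otimes R_Q\Bigl(\prod_{\mathsf q}(1+Y_{\mathsf q})^{-\eta_{\mathsf q}}\Bigr).$$
We twist $\boldsymbol\nu$ in the same way, without changing its name.

Let $n_j$ be the product of the $j$-th terms. The kernels of the surjections $R_Q\to\Lambda[G_{n_j}]$ tend to zero. Consider the Selmer complexes of $\mathbf T[G_{n_j}]$ with no condition at $n_j$, together with the local complexes. Their minimal models have bounded ranks, since the number of prime factors of $n_j$ is fixed. So these complexes, the maps and homotopies between them, and the classes $\kappa_{n_j}$ are given by matrices of bounded size.

Lift the entries to the compact ring $R_Q$ and take limits. All matrix identities persist. We obtain complexes $C_{?,Q}$, local complexes $C_v$ for $v\mid Q$, and a class $\kappa_Q\in H^1(C_{{\rm bal},Q})[1/p]$. The class is unramified at $v\mid N$, because $\mathrm{Fr}_v-1$ is injective on $H^1(I_v,\mathbf T_Q)[1/p]$ by Lemma 2.1(1). These objects have three properties.

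- **(P1)** Since $q_j\to1$, the complex $C_v$ is the Koszul complex of $\sigma_v-1$ and $\iota_v-1$ on $\mathbf T_Q$. It is supported on $Y_{\mathsf q}=\det(\sigma_v-1)=0$, which has codimension at least two.
- **(P2)** After inverting $p$, the dual of $C_{?,Q}$, for $?\in\{\rm bal,unb\}$, is $\mathrm{Cone}(C_{?,Q}\to\bigoplus_{v\mid Q}C_v)[-1]$. This is Poitou–Tate duality; the error terms at $N$ are killed by a power of $p$ independent of $j$.
- **(P3)** Put $P_{\mathsf q}=\det(1-\sigma_{\mathsf q}\mid\mathbf T_Q)\neq0$. Setting $Y_{\mathsf q}=0$ sends $\kappa_{Q\cup\mathsf q}$ to $P_{\mathsf q}\kappa_Q$, multiplied by $1-\boldsymbol\nu(\sigma_{\mathsf q})$ if $W=W^0$. The cone of $C_{?,Q}\to C_{?,Q\cup\mathsf q}/Y_{\mathsf q}$ is $\bigoplus_{v\mid\mathsf q}[\mathbf T_Q\xrightarrow{\sigma_v-1}\mathbf T_Q]$, in degrees $1,2$. By self-duality, both determinants are unit multiples of $P_{\mathsf q}$.

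Call a prime $y\not\ni p$ of $R_Q$ *regular* if the fibre $V_y$ of $\mathbf T_Q$ satisfies the conclusion of Lemma 2.1(2). This is an open condition, and (S1), (S2) hold at such primes. In the local ring at $y$, let $D_Q$ be the determinant of $C_{{\rm unb},Q}$ and let $L_Q$ be the coordinate of $\mathrm{res}\,\kappa_Q$. By (P3), $L_Q\ne0$. Write $\mathrm{Div}(Q,y)$ for the assertion that $D_Q\mid L_Q^2$ in this local ring. We must prove $\mathrm{Div}(\emptyset,x)$.

**Lemma 4.3.** *Let $y$ be regular.*

1. *$\mathrm{Div}(Q,y)$ holds if and only if $\mathrm{Div}(Q,z)$ holds for all height one primes $z\subset y$.*
2. *If $\boldsymbol\nu(\sigma_{\mathsf q})\not\equiv1\pmod y$, then $\mathrm{Div}(Q\cup\mathsf q,(y,Y_{\mathsf q}))$ implies $\mathrm{Div}(Q,y)$.*
3. *If $y$ has height one and the matrix of $C_{{\rm bal},Q}$ has corank one at $y$, then $\mathrm{Div}(Q,y)$ holds.*

*Proof.* Part (1) holds because $R_Q$ is factorial. For (2), use (P3) and cancel $P_{\mathsf q}^2$. In (3), properties (P1) and (P2) give (S3). The minimal matrix is $1\times1$, and it is zero because $\kappa_Q\ne0$. So $H^1_{\rm bal}$ has rank one and $H^2_{\rm bal}$ is torsion-free. Apply Lemma 2.2. ∎

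### 4.3. Creating a scalar

Choose $\gamma_0\in G_{K(\mu_{p^\infty})}$, nontrivial in $\Gamma$, with $\boldsymbol\nu(\gamma_0)\not\equiv1\pmod x$. The last condition can be arranged by multiplying by an inertia element above $\mathfrak c$. Take $Q_0=\{\mathsf a,\mathsf a'\}$ with both Frobenius elements tending to $\gamma_0$.

By Lemma 4.3 it suffices to prove $\mathrm{Div}(Q_0,z)$ for every height one prime $z\subset(x,Y_{\mathsf a},Y_{\mathsf a'})$. By symmetry we may assume $Y_{\mathsf a}\notin z$.

Let $G_K''$ be the closed second commutator subgroup. Each of its open subgroups is Zariski dense in $\mathrm{SO}(W)$, and so contains elements with distinct eigenvalues. Hence there are numbers $\alpha\ne\pm1$, arbitrarily close to $1$, that occur as a simple eigenvalue on $W$ of some $\sigma\in G_K''$.

For $\alpha$ close to $1$, the divisor $z$ meets the locus $1+Y_{\mathsf a}=\alpha$. To see this, choose a line through $(x,0,0)$ in $Y_{\mathsf a}=0$ that is not contained in $z$, translate it, and use continuity of zeros. These intersections are infinitely many distinct hypersurfaces of $z$, so their union is Zariski dense in $z$.

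We can therefore choose $(\sigma,\alpha)$ and a regular $E$-point $y$ on $z$ such that $1+Y_{\mathsf a}(y)=\alpha$ and $C_v$ is acyclic at $y$ for all $v\mid Q_0$. It remains to prove $\mathrm{Div}(Q_0,y)$.

Put $\iota=\iota_{\mathsf a}$ and $\eta_0=\eta_{\mathsf a}$. Then $\iota$ acts on $V_y$ and $V_y^\tau$ by the scalars $\alpha^{-1}$ and $\alpha$. Since $W$ is orthogonal, $\sigma\iota$ has $1$ as a simple eigenvalue on both spaces.

### 4.4. Choosing primes

Consider sets $Q=Q_0\cup\{\mathsf q_1,\dots,\mathsf q_r\}$, and index the associated objects by $i$. We require:

- **(K1)** $\sigma_i$ and $\sigma\iota$ act in the same way on $W$ and on the character $\boldsymbol\nu$ over $R_{Q_0}$; in particular $\eta_0(\sigma_i)=1$;
- **(K2)** $\eta_i(\sigma_{i'})=0$ for all $1\le i,i'\le r$.

By (K1), $\boldsymbol\nu(\sigma_i)\equiv\alpha^{-1}\pmod y$. So it suffices to prove $\mathrm{Div}(Q,(y,0))$ for one such $Q$.

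Let $\mathcal S_Q$ be $H^1$ of the fibre of $C_{{\rm bal},Q}$ at $(y,0)$. For $v\mid\mathsf q_i$, let $w_v$ span the fixed line of $\sigma_v$ in $V_y$. By (P1), the localization of $c\in\mathcal S_Q$ can be written uniquely as
$$\mathrm{loc}_vc=\bigl(f_v(c)\,\eta_0+s_v(c)\,\eta_i\bigr)\otimes w_v .$$
By (P3), $\mathcal S_Q$ is the subspace of $\mathcal S_{Q\cup\mathsf q}$ on which $s_v=0$ for both $v\mid\mathsf q$. Write $f_{\mathsf q}=(f_v)_{v\mid\mathsf q}:\mathcal S_Q\to E^2$.

**Lemma 4.4.** *Given finitely many subspaces of $\mathcal S_Q\otimes\bar E$, there is an auxiliary prime $\mathsf q$ such that $Q\cup\mathsf q$ satisfies* (K1), (K2) *and $f_{\mathsf q}$ has the largest possible rank on each subspace.*

*Proof.* After scaling, a class $c\in\mathcal S_Q$ is a limit of cocycles $c_j$ on $G_K$ with finite coefficients. It defines a cocycle $\mathcal G\to V_y$, which is a coboundary only if $c=0$. Put $c^\tau(\gamma)=c(\tau\gamma\tau^{-1})$.

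Let $\mathcal N$ be the kernel of the action of $\mathcal G$ on $V_y\oplus V_y^\tau$. The two summands are absolutely irreducible. The scalar $\iota$ shows that they are not isomorphic, and that $H^1(\mathcal G/\mathcal N,-)$ vanishes on both. Consider the homomorphism
$$\mathcal N\to\mathrm{Hom}(\mathcal S_Q,V_y\oplus V_y^\tau),\qquad\gamma\mapsto\bigl(c\mapsto(c(\gamma),c^\tau(\gamma))\bigr).$$
Its image spans a submodule of a semisimple module. If that submodule were proper, a nonzero class would vanish on $\mathcal N$. So the image spans, and being a subgroup in characteristic zero, it is Zariski dense.

For $\gamma\in\mathcal N$ put $\sigma_\gamma=\sigma\gamma\iota\gamma^{-1}$. Then
$$c(\sigma_\gamma)=c(\sigma\iota)+(1-\alpha^{-1})\,\sigma c(\gamma),$$
and similarly for $c^\tau$ with $1-\alpha$. Projecting to the coinvariants of $\sigma\iota$ gives a Zariski dense set of maps $\mathcal S_Q\to E^2$. Fix $\gamma$ for which this map has maximal rank on all the given subspaces.

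Write $\mathfrak q_{i,j}^{h_K}=(\pi_{i,j})$. The $j$-th component of $\sigma_\gamma$ is trivial on
$$K(\mu_{p^j}),\qquad K[q_{i,j}],\qquad K\bigl(\mu_{p^j},(\pi_{i,j}/\bar\pi_{i,j})^{1/p^j}\bigr)\qquad(1\le i\le r),$$
because these extensions are metabelian and unramified at $\mathsf a$.

By Chebotarev, choose a new split prime $\mathfrak q_j$ whose Frobenius agrees with that component on these fields. Require it also to agree on $T_W/p^j$, on $\nu\bmod p^j$, on the $j$-th layer of $K_\infty$, on $K[a_ja'_j]$, and on the cocycles $c_j,c_j^\tau$ for a basis of $\mathcal S_Q$. This gives (K1), the rank conditions, and $\eta_i(\sigma_{\mathsf q})=0$. Finally, $\pi_{i,j}/\bar\pi_{i,j}$ is a $p^j$-th power modulo $\mathfrak q_j$, so class field theory gives $\eta_{\mathsf q}(\sigma_i)=0$. ∎

### 4.5. Lowering the rank

For $b\in\bar E^r$ define
$$\mathcal S_Q(b)=\{c\in\mathcal S_Q\otimes\bar E:\ s_v(c)=b_if_v(c)\text{ for all }i\text{ and }v\mid\mathsf q_i\}.$$
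Define $\mathcal S_Q(\infty)$ by the equations $f_v(c)=0$. Call an irreducible hypersurface of $\bar E^r$ *bad* if $\dim\mathcal S_Q(b)\ge2$ on it.

**Lemma 4.5.** *All the spaces $\mathcal S_Q(b)$ and $\mathcal S_Q(\infty)$ are nonzero. If $\dim\mathcal S_Q(\infty)=1$ and there is no bad hypersurface, then $\mathrm{Div}(Q,(y,0))$ holds.*

*Proof.* Let $A$ be the minimal matrix of $C_{{\rm bal},Q}$ at $(y,0)$. Its size is $d=\dim\mathcal S_Q$. Restrict to the ring $E[[t,Y_1,\dots,Y_r]]$, where $1+Y_{\mathsf a}=\alpha(1+t)$ and the other two variables are fixed at their values at $y$.

Let $A'$ be localization at all $v\mid\mathsf q_1\cdots\mathsf q_r$, followed by the Koszul differential on the lines spanned by the $w_v$. Its entries lie in the maximal ideal, and up to signs its linear part is
$$c\mapsto\bigl(Y_if_v(c)-t\,s_v(c)\bigr)_v .\tag{4.1}$$
Since localization is a map of complexes, $A'$ factors through $A$. Now $\det A=0$ because $\kappa_Q\ne0$. So all $d\times d$ minors of (4.1) vanish, which proves the first claim.

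Suppose $A$ has corank at least two at some height one prime. Then its minors of size $d-1$ have a common nonunit factor. By the Cauchy–Binet formula, the same holds for $A'$. Taking initial forms, the minors of size $d-1$ of (4.1) are divisible by a nonconstant homogeneous polynomial $\phi$.

If $\phi$ is a scalar times a power of $t$, evaluation at $(0,1,\dots,1)$ gives $\dim\mathcal S_Q(\infty)\ge2$. Otherwise $\phi(1,b)=0$ contains a bad hypersurface. Both are excluded, so Lemma 4.3(1) and (3) apply. ∎

**Lemma 4.6.** *Suppose $f_{\mathsf q}$ has maximal rank on $\mathcal S_Q(b)$, a space of dimension $d$. For $b'\ne0$, the space $\mathcal S_{Q\cup\mathsf q}(b,b')$ has dimension $d-2$ if $d\ge2$, and dimension $1$ if $d=1$. The same holds for $b=b'=\infty$.*

*Proof.* The condition at the two places above $\mathsf q_i$ is spanned by the classes $\eta\otimes w_v$, where $\eta=\eta_0+b_i\eta_i$, or $\eta=\eta_i$ for $b=\infty$. Since $\eta^\tau=-\eta$ and $\eta\cup\eta=0$, this plane is its own orthogonal complement.

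Let $\mathcal S'\subset\mathcal S_{Q\cup\mathsf q}\otimes\bar E$ be defined by these conditions at $\mathsf q_1,\dots,\mathsf q_r$ alone. By (P2), its image in the four-dimensional local cohomology at $\mathsf q$ is its own orthogonal complement, and so is a plane.

If $d\ge2$, this image contains the unramified plane and hence equals it. That plane meets the plane of slope $b'$ trivially. So the new space is the kernel of $f_{\mathsf q}$ on $\mathcal S_Q(b)$.

If $d=1$, localization at $\mathsf q$ is injective on $\mathcal S'$, so $\dim\mathcal S'=2$. A generator of $\mathcal S_Q(b)$ does not have slope $b'$. The new space thus has dimension at most one, and it is nonzero by Lemma 4.5. ∎

*End of the proof of Theorem 4.2.* Apply Lemmas 4.4 and 4.6 repeatedly, at $\infty$ and at a point where $\dim\mathcal S_Q(b)$ is minimal. We reach a set $Q$ for which the dimension is one both at $\infty$ and generically. We preserve these two properties in the same way at each later step.

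There are now finitely many bad hypersurfaces $Z$. Let $d_Z$ be the minimal dimension on $Z$. Add a prime $\mathsf q$, including in Lemma 4.4 a point of each $Z$ where $d_Z$ is attained.

On a dense open set $U\subset\bar E^r$, the space $\mathcal S_Q(b)$ is a line on which $f_{\mathsf q}\ne0$. By Lemma 4.6, the new dimension is one on $U\times\bar E$. So every new bad hypersurface has the form $Z\times\bar E$. Setting $b'=0$ shows that $Z$ was bad, and Lemma 4.6 gives $d_{Z\times\bar E}\le d_Z-2$.

Thus $\sum_Zd_Z$ decreases at each step until no bad hypersurface remains. Lemma 4.5 completes the proof. ∎

## 5. Applications

### 5.1. Passing to the limit

**Proposition 5.1.** *Suppose $L_p\ne0$. Then $X_{\rm unb}$ is torsion, and for every height one prime $x\ne(\varpi)$,*
$$\mathrm{length}\,X_{{\rm unb},x}+\mathrm{ord}_x\mathscr K\ \le\ 2\,\mathrm{ord}_x\mathscr L_l\ \le\ \mathrm{ord}_xL_p+\mathrm{ord}_x\mathscr K.\tag{5.1}$$

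*Proof.* By Corollary 3.3 and (3.1), both $\mathscr K$ and $\mathscr L_l$ are nonzero. Theorem 4.2 for $W^0$ shows that $X_{\rm unb}$ is torsion. The second inequality follows from (3.1) and Proposition 3.4.

For the first inequality, we may assume that $x$ is $E$-rational. The representations $W_m$ are the specializations of a free family over $\mathcal O[[Z]]$ at $Z=z_m=(m-l)/p^e$, for a suitable $e$. The inertial types at $\ell\mid N$, including monodromy, are the same at all classical points [FO, Lem. 2.14]. So, after inverting $p$, taking inertia invariants commutes with these specializations.

Form the unbalanced Selmer complex over $\Lambda[[Z]]$. By Lemma 2.1(2), it is given by a square matrix on a Zariski neighbourhood of $(x,0)$. Clearing denominators, take its determinant $F$ in $\Lambda[[Z]]$, and put $F_m=F|_{Z=z_m}$. Since $W_l=W^0\oplus E$, Theorem 3.1 gives
$$\mathrm{ord}_xF_l=\mathrm{length}\,X_{{\rm unb},x}+\mathrm{ord}_x\mathscr K<\infty .$$

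Choose a small closed disc around $x$ containing no other zero of $F_l\mathscr L_l$, such that its product with a small disc around $Z=0$ lies in the neighbourhood above. Take $m\ne l$ sufficiently close to $l$. By Weierstrass preparation, $F_m$ and $\mathscr L_m$ have exactly $\mathrm{ord}_xF_l$ and $\mathrm{ord}_x\mathscr L_l$ zeros in the disc, counted with multiplicity.

Theorems 4.1 and 4.2 for $W_m$ show that $F_m$ divides $\mathscr L_m^2$ at each point of the disc. Counting zeros gives the first inequality. ∎

### 5.2. The main conjecture and the Bloch–Kato conjecture

*Proof of Theorem C.* Cancel $\mathrm{ord}_x\mathscr K$ in (5.1). The primes of $\Lambda$ suffice, because by Theorem 3.1 and (3.1), $L_p$ is a unit multiple of an element of $\mathrm{Frac}\,\Lambda$. ∎

*Proof of Theorem B.* For $k\ge2l$ the trivial character lies in the interpolation range of $L_p$, and the modified Euler factor is nonzero by purity. So $L(V,0)\ne0$ implies that $L_p$ is a unit at the augmentation prime. By Theorem C, the matrix of $C_{\rm unb}$ is invertible there. Hence $\mathrm{Sel}_{\rm unb}(K,V)=0$, and this is the Bloch–Kato Selmer group [ACR2, Lem. 7.2]. ∎

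### 5.3. Dividing the bottom class

*Proof of Theorem A.* Since $H^2_{{\rm unb},x}$ is torsion, $H^1_{{\rm unb},x}=0$. So $\mathrm{res}$ is injective on $H^1_{{\rm bal},x}$, which is therefore free of rank one. By (S2), $X_{\rm bal}$ also has rank one.

Write $\kappa=\beta z$ with $z$ a generator at $x$. Lemma 2.2 turns the first inequality of (5.1) into
$$\mathrm{length}\,(X_{{\rm bal},x})_{\rm tors}+\mathrm{ord}_x\mathscr K\le2\,\mathrm{ord}_x\beta.\tag{5.2}$$

The representation $\mathrm{Ind}\,\boldsymbol\nu$ is symplectic. Its torsion module $H^2_{{\rm unb},x}$ thus carries a perfect alternating Cassels–Tate pairing [Ne, Ch. 10]. By Theorem 3.1, $\mathrm{ord}_x\mathscr K$ is even for all $x\ne(\varpi)$, so $\mathscr K\sim\vartheta^2$ for some $\vartheta\in\Lambda$.

Now (5.2) shows that $\vartheta$ divides $\kappa$ after inverting $p$, and gives the stated bound. The formula for $\mathfrak{Log}(\mathrm{res}\,\kappa^\flat)$ follows from (3.1). ∎

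## 6. Eisenstein primes

Assume the hypotheses of Theorem D. Semistability and ordinarity force $\bar\rho_g^{\rm ss}=1\oplus\omega^{l-1}$. Put $w=l+p-1$ and
$$G=\tfrac12\zeta(1-w)+\sum_{n\ge1}\sigma_{w-1}(n)q^n .$$
Write $F^{[n]}$ for the form obtained from $F$ by deleting the coefficients whose index is not prime to $n$. Then $g^{[pN_g]}\equiv G^{[pN_g]}\pmod\varpi$.

### 6.1. The Eisenstein period

For a form $F$ of weight $u\in\{l,w\}$, consider the ordinary $\Lambda$-adic cusp form
$$\Phi(F)=e_{\rm ord}\bigl(d^{\,\mathbf k/2-u}F^{[p]}(q)\cdot F^{[p]}(q^{N_\psi})\bigr),$$
where $d=q\,\frac{d}{dq}$ and $\mathbf k$ is the weight of $\mathbf f$. On forms of tame level $N_\psi$, let $\lambda_{\mathbf f}$ be $H_\psi$ times the coefficient of $\mathbf f$. This functional is $\Lambda$-valued.

Up to Atkin–Lehner involutions, Hsieh's test vectors for our triple are $(\mathbf f,g(z),g(N_\psi z))$. His construction [Hs1, §3] therefore gives
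$$\mathscr L_l\doteq\lambda_{\mathbf f}\bigl(\mathrm{Tr}^N_{N_\psi}\Phi(g)\bigr).$$
Put $\mathscr L_G=\lambda_{\mathbf f}(\Phi(G))$.

Let $f$ be the newform attached to $\mathbf f$ in a large weight $k'\equiv k\pmod{2(p-1)}$, and let $\delta$ be the Maass–Shimura operator. Let $F$ be a $T_p$-eigenform of level prime to $p$, and $\mathrm{pr}$ a trace map to level $N_\psi$. Then
$$\lambda_{\mathbf f}(\mathrm{pr}\,\Phi(F))(k')=H_\psi(k')\,\frac{\mathcal E_p(f,F,F)}{\mathcal E_0(f)\mathcal E_1(f)}\cdot\frac{\langle f,\mathrm{pr}(\delta^{k'/2-u}F(z)\cdot F(N_\psi z))\rangle}{\langle f,f\rangle},\tag{6.1}$$
with the Euler factors of [DR, Thm. 4.7]. See [BD] for the case of Eisenstein series.

**Lemma 6.1.** $\mathscr R\mathscr L_G\doteq\mathscr K\mathscr K_{w-1}$.

*Proof.* Modulo forms of lower level, $G(N_\psi z)$ equals $\frac12\zeta(1-w)\prod_{\ell\mid N_\psi}(1-\ell^{-w})$ times the Eisenstein series of the cusp $\infty$ of $\Gamma_0(N_\psi)$. The terms of lower level contribute nothing, because $f$ is new. Rankin's method [Sh, Thm. 2] and the functional equation of $\zeta$ give, for the unnormalized Petersson product,
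$$\langle f,\delta^{k'/2-w}G(z)\cdot G(N_\psi z)\rangle=\pm\frac{\Gamma(k'/2)\,\Gamma(k'/2+w-1)}{(2\pi)^w(4\pi)^{k'-1}}\,L(f,k'/2)\,L(f,k'/2+w-1).$$

If $\beta_f$ is the nonunit root at $p$, then
$$\mathcal E_p(f,G,G)=\prod_{j\in\{0,w-1\}}(1-\beta_f p^{j-k'/2})(1-\beta_f p^{-j-k'/2}),$$
which is the product of the Euler factors of $\mathscr K$ and $\mathscr K_{w-1}$.

As in the derivation of (3.1), $\mathscr K^-(k')$ equals $(\pi\Omega_p/\Omega_\infty)^{2k'-2}\mathcal E_0(f)\mathcal E_1(f)\langle f,f\rangle$, up to factors interpolated by units under $(*)$. Here $\Omega_p,\Omega_\infty$ are the CM periods. Substituting in (6.1) gives the interpolation formula of $\mathscr K\mathscr K_{w-1}$, up to signs and powers of $2$ and of the square root of the discriminant of $K$. These too are interpolated by units. ∎

### 6.2. The congruence

For $v\mid\ell\mid N_g$, put $x_v=\ell^{-1}\boldsymbol\nu(\mathrm{Fr}_v)\in\Lambda^\times$. The Euler factors at $v$ for $g\otimes g$ and $G\otimes G$ are
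$$P_v^g=(1-x_v)(1-x_v/\ell),\qquad P_v^G=(1-x_v)^2(1-\ell^{w-1}x_v)(1-\ell^{1-w}x_v).$$
Let $P^g$ and $P^G$ be their products over all $v\mid N_g$. Both are nonzero modulo $\varpi$, because split primes have nontrivial Frobenius in $\Gamma$.

**Lemma 6.2.** *Up to a unit, $\mathscr L_l^2P^g\equiv\mathscr L_G^2P^G\pmod\varpi$.*

*Proof.* Fix $v\mid\ell\mid N_g$, and let $x$ be the value of $x_v$ in weight $k'$. The local component of $f$ is $\mathrm{Ind}(\mu,\mu^{-1})$, with $\mu$ unramified and $\mu(\ell)\ell^{-1/2}=x$. By uniqueness of trilinear forms [Pr], the Petersson product in (6.1), as a function of the vectors at $\ell$, is a multiple of the local Rankin–Selberg integral
$$\Psi(\varphi,\mathcal W)=\int_{\mathrm{GL}_2(\mathbb Z_\ell)}\int_{\mathbb Q_\ell^\times}\mathcal W(a(y)h)\,\mathcal W(a(-y)h)\,\mu(y)|y|^{-1/2}\varphi(h)\,d^\times y\,dh .$$
Here $a(y)=\mathrm{diag}(y,1)$, $\mathcal W$ is the Whittaker function of $F$, and the integral is read as a rational function of $x$.

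Let $\varphi_0$ be the spherical vector and $\varphi_i$ its translate by $a(\ell^{-i})$. On a matrix of $\mathrm{GL}_2(\mathbb Z_\ell)$ whose lower left entry has valuation $e$, the function $x^i\varphi_i$ takes the value $x^{2\max(i-e,0)}$. So $\varphi^*=\varphi_2-x\varphi_1$ restricts to $x^{-2}(1-x^2)$ times the characteristic function of $\Gamma_0(\ell^2)$. Summing geometric series gives
$$\Psi(\varphi_0,\mathcal W_G)=\frac{1-x^2}{P_v^G},\qquad(\ell+1)\Psi(\varphi_0,\mathcal W_g)=\frac{1+x^{-1}}{1-x/\ell}=\frac{1-x^2}{xP^g_v}.$$
For the $\ell$-depletion of either $g$ or $G$, the function $\mathcal W(a(y))$ is the characteristic function of $\mathbb Z_\ell^\times$. Hence in both cases
$$\ell(\ell+1)\Psi(\varphi^*,\mathcal W)=x^{-2}(1-x^2).$$
The factors $\ell+1$ and $\ell(\ell+1)$ are the indices occurring in the trace maps.

Choose an ideal $\mathfrak N$ with $\mathfrak N\bar{\mathfrak N}=(N_g)$. Let $\mathrm{pr}^*$ be the combination of trace maps from level $N_\psi N_g^2$ that is adjoint to the vectors $\varphi^*$ for $v\mid\mathfrak N$. It preserves integral $\Lambda$-adic forms. The three formulas and (6.1) give
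$$\lambda_{\mathbf f}\bigl(\mathrm{pr}^*\Phi(g^{[N_g]})\bigr)\doteq\mathscr L_l\prod_{v\mid\mathfrak N}P^g_v,\qquad\lambda_{\mathbf f}\bigl(\mathrm{pr}^*\Phi(G^{[N_g]})\bigr)\doteq\mathscr L_G\prod_{v\mid\mathfrak N}P^G_v .$$
The left sides are congruent modulo $\varpi$, since the depleted $q$-expansions are congruent and $w\equiv l\pmod{p-1}$. Multiply the congruences for $\mathfrak N$ and $\bar{\mathfrak N}$. ∎

### 6.3. The equality

*Proof of Theorem D.* All congruences below are modulo $\varpi$ and up to units. By Proposition 3.4, $\mathscr R$ is integral, and the constant in (3.1) is a $p$-adic unit. Multiplying Lemma 6.2 by $\mathscr R^2$ and using Lemma 6.1 gives
$$L_p\mathscr KP^g\equiv\mathscr K^2\mathscr K_{w-1}^2P^G .\tag{6.2}$$
The right side is nonzero by Theorem 3.2. In particular $L_p\ne0$, so Theorem C applies. Let $F_X$ generate $\mathrm{Char}(X_{\rm unb})$.

Let $\mathbf T_l$ be the family attached to $W_l$. Its constituents modulo $\varpi$ are $\boldsymbol\nu$ twice, $\boldsymbol\nu(w-1)$ and $\boldsymbol\nu(1-w)$. The determinant $D^N$ commutes with reduction and is multiplicative in exact sequences. Theorem 3.1 therefore gives
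$$D^N(\mathbf T_l)\equiv\mathscr K^2\mathscr K_{w-1}^2P^G .\tag{6.3}$$

The module $X_{\rm unb}$ is a subquotient of the dual Selmer module with no conditions at $N$, so (6.3) implies $\varpi\nmid F_X$. Comparing local conditions at $N$ gives $D^N(\mathbf T_l)\sim F_X\mathscr KP^g$. Neither side is divisible by $\varpi$, so they agree up to a unit of $\Lambda^{\rm ur}$.

By Theorem C, the quotient $L_p/F_X$ lies in $\Lambda^{\rm ur}[1/p]$. By (6.2) and (6.3), it is integral and congruent to a unit. It is therefore a unit. Both inequalities in (5.1) are then equalities, and hence so is (5.2). ∎
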